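\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,geometry}
\title{An Easton theorem for the topological pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}

\begin{document}

\begin{abstract}
Hilton computed the topological pigeonhole numbers of ordinals outside one class of cases, and asked which values are possible in that class. We reduce those cases to the function $P(\kappa)$, the least ordinal $\beta$ such that
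\[\beta\rightarrow(top\,\omega_1)^1_\kappa.\]
Relative to a supercompact cardinal, the possible restrictions of $P$ to a set of cardinals are exactly the non-decreasing functions whose value at $\kappa$ is either $\infty$ or a regular cardinal at least $\max\{\omega_2,\kappa^+\}$. On the class of all cardinals there is a further constraint, analogous to Silver's theorem. Under the singular cardinals hypothesis it is the only one.
\end{abstract}

\maketitle

\section{Introduction}

When a long enough ordinal is divided into $\kappa$ pieces, one of the pieces must itself be long, and Milner and Rado \cite{milnerrado} found exactly how long is long enough. The problem changes if the piece has to contain a homeomorphic copy of a given ordinal, because it must then contain the right limit points as well. The least ordinal for which every division into $\kappa$ pieces has, for some $i$, a copy of $\alpha_i$ in its $i$th piece is the topological pigeonhole number $P^{top}(\alpha_i)_{i\in\kappa}$. It is $\infty$ if no ordinal will do.

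Hilton \cite{hilton} computed these numbers in $\ZFC$ for all sequences except those in which no term exceeds $\omega_1$ and at least two terms equal $\omega_1$. For those he proved an independence result, and he asked which values between his two extremes are consistent. In this article we answer that question.

The remaining cases turn out to depend only on the function
\[P(\kappa)=P^{top}(\omega_1)_{i\in\kappa}\qquad(\kappa\geq2),\]
whose study goes back to a problem of Friedman \cite{friedman}. The following facts are known, the consistency results being relative to large cardinals where necessary.

\begin{enumerate}
\item $P(\kappa)\geq\max\{\omega_2,\kappa^+\}$ for all $\kappa$ \cite{hilton}.
\item If $V=L$ then $P(2)=\infty$ \cite{prikrysolovay}. It is also consistent that equality always holds in (1) \cite{shelah,hilton}, and this follows from Martin's Maximum, $\MM$ \cite{fms}.
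\item The number of colours matters: for any given $\kappa$ with $2\leq\kappa\leq\omega_1$, it is consistent that $P(\kappa)=\omega_2<P(\kappa^+)$ \cite{jakob}.
\item $P(2)$ can be a Mahlo cardinal, the successor of a weakly compact cardinal, or the double successor of certain other large cardinals, but it cannot be weakly compact \cite{jakob}.
\end{enumerate}

The last two items, due to Jakob, are the closest earlier work. Each prescribes the behaviour of $P$ at one place. We prescribe all of its values at once, with successors of singular cardinals allowed among them.

\begin{theorem}\label{setversion}
Assume $\MM$ and $2^\nu=\nu^+$ for all $\nu\geq\omega_1$. Let $F$ be a non-decreasing function on a set of cardinals $\kappa\geq2$, such that each $F(\kappa)$ is either $\infty$ or a regular cardinal at least $\max\{\omega_2,\kappa^+\}$. Then there is a cofinality-preserving class-generic extension in which $P(\kappa)=F(\kappa)$ for all $\kappa\in\dom F$.
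\end{theorem}

The hypothesis on the ground model is consistent relative to a supercompact cardinal, and the conditions on $F$ are necessary in $\ZFC$. For example, we may have $P(n)=\aleph_{\omega\cdot n+1}$ for $2\leq n<\omega$ together with $P(\omega)=\infty$.

By analogy with Easton's theorem \cite{easton}, one would expect Theorem \ref{setversion} to hold for proper classes too. It does not, because $P$ obeys a version of Silver's theorem \cite{silver} at singular cardinals of cofinality at least $\omega_2$. Here is a special case.

\begin{theorem}\label{silverspecial}
Let $\mu$ be a singular strong limit cardinal of cofinality at least $\omega_2$. If $P(\mu)=\mu^+$, then $P(\nu)=\nu^+$ for club many cardinals $\nu<\mu$.
\end{theorem}

Our main result, Theorem \ref{principle}, isolates the general constraint that holds under the singular cardinals hypothesis, $\SCH$. It then shows that every class function obeying this constraint can be realised in a model of $\SCH$. For instance, the statement ``$P(\kappa)=\kappa^{+\omega_1+1}$ for all infinite $\kappa$'' is consistent, whereas ``$P(\kappa)=\kappa^{+\omega_2+1}$ for all infinite $\kappa$'' is refutable in $\ZFC$.

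Two matters are not settled here. We do not describe all the class functions that can occur when $\SCH$ fails at arbitrarily large cardinals. Nor do we answer Hilton's second question, which is whether a supercompact cardinal is needed to make every $P(\kappa)$ as small as possible.

\section{Preliminaries}

\subsection{Partition relation notation}

\begin{notation}
We write $\Reg$ for the class of regular cardinals $\nu\geq\omega_2$, and $E^\lambda_\omega$ for the set of ordinals below $\lambda$ of cofinality $\omega$. If $\kappa$ is finite then $\kappa^+=\kappa+1$. A sequence of ordinals is \emph{normal} if it is strictly increasing and continuous. A set of ordinals is \emph{closed} if it contains all of its limit points. For functions on an unbounded subset of a limit ordinal, $<^*$, $\leq^*$ and $=^*$ mean that the relation holds outside a bounded set.
\end{notation}

As in \cite{hilton}, $\beta\rightarrow(top\,\alpha_i)^1_{i\in\kappa}$ means that for every colouring $c:\beta\rightarrow\kappa$, some $c^{-1}(\{i\})$ has a subspace homeomorphic to $\alpha_i$. The least such $\beta$ is $P^{top}(\alpha_i)_{i\in\kappa}$, and $\infty$ is regarded as larger than every ordinal.

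\subsection{Closed copies of \texorpdfstring{$\omega_1$}{omega\_1}}

\begin{definition}
A \emph{closed copy} is a set of ordinals of order type $\omega_1$ that is club in its supremum. A colouring of a set of ordinals is \emph{bad} if it is not constant on any closed copy contained in its domain.
\end{definition}

We use the following results from \cite{hilton}. The third extends a theorem of Friedman \cite{friedman}.

\begin{theorem}[Hilton]\label{hiltonfacts}\leavevmode
\begin{enumerate}
\item A set of ordinals has a subspace homeomorphic to $\omega_1$ if and only if it contains a closed copy.
\item $P(\kappa)\geq\max\{\omega_2,\kappa^+\}$ for all $\kappa\geq2$.
\item If $\lambda$ is regular and uncountable, $S\subseteq E^\lambda_\omega$ is stationary and $\alpha<\omega_1$, then $S$ has a subspace homeomorphic to $\alpha$.
\end{enumerate}
\end{theorem}

Thus $P(\kappa)$ is the least ordinal with no bad $\kappa$-colouring, and every ordinal below $\omega_2$ has a bad $2$-colouring. We fix a bad colouring $c_{\omega_1}:\omega_1\rightarrow2$. Both of its colour classes are stationary.

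\begin{lemma}\label{glue}
Let $c$ be a colouring of a set $Y$ of ordinals, and let $C$ be closed. If the restrictions of $c$ to $Y\cap C$ and to $Y\setminus C$ are bad, then $c$ is bad.
\end{lemma}

\begin{proof}
Let $X\subseteq Y$ be a closed copy. If $\sup X$ is a limit point of $C$, then $X\cap C$ is a closed copy. Otherwise a final segment of $X$ avoids $C$.
\end{proof}

\begin{proposition}\label{regular}
The function $P$ is non-decreasing, and each $P(\kappa)$ is either $\infty$ or a member of $\Reg$ greater than $\kappa$.
\end{proposition}

\begin{proof}
Only regularity needs proof. Let $\beta=P(\kappa)<\infty$. A closed copy has no maximum, so $\beta$ is a limit ordinal. Suppose that $\beta$ has a club $C$ of order type less than $\beta$. Transfer a bad $\kappa$-colouring of this order type to $C$, and colour each gap of $C$ badly, which is possible because the gaps are bounded. A closed copy that avoids $C$ has a final segment inside one gap. Hence Lemma \ref{glue} gives a bad $\kappa$-colouring of $\beta$, a contradiction.
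\end{proof}

\subsection{Eventual domination}

The following construction is standard.

\begin{lemma}\label{scale}
Let $\rho$ be regular and uncountable, and let $(\mu_i)_{i<\rho}$ be a normal sequence of infinite cardinals with limit $\mu$. There is a $<^*$-increasing sequence $(z_\alpha)_{\alpha<\mu^+}$ in $\prod_{i<\rho}\mu_i^+$ such that $z_\alpha=^*\sup_{\beta\in Y}z_\beta$ whenever $Y$ is a countable cofinal subset of a limit ordinal $\alpha$.
\end{lemma}

\begin{proof}
If $\cf(\alpha)=\omega$, define $z_\alpha$ to be the pointwise supremum along one such set $Y$. Since $\rho$ is uncountable, any other choice gives the same function outside a bounded set. For other $\alpha$, write $\alpha$ as an increasing union of sets $Y_i$ with $|Y_i|\leq\mu_i$, and put $z_\alpha(i)=\sup\{z_\beta(i)+1:\beta\in Y_i\}$.
\end{proof}

\subsection{Forcing}

For class forcing we work in G\"odel--Bernays set theory with global choice, which is conservative over $\ZFC$. In the game of length $\gamma$ on a forcing notion, two players build a descending sequence indexed by $\gamma$. Even plays the trivial condition at stage $0$ and moves at all even stages, including limits, while Odd moves at odd stages. The forcing is \emph{$\gamma$-strategically closed} if Even has a strategy that always provides a legal move.

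\begin{lemma}[Easton]\label{easton}
Suppose that a class forcing $\bE$ factors as $\bE_{\leq\sigma}\times\bE_{>\sigma}$ for each regular $\sigma\geq\omega_1$, where the $\bE_{\leq\sigma}$ are sets that increase to $\bE$ and $\bE_{\leq\omega_1}$ is trivial. Suppose also that for each such $\sigma$, either
\begin{enumerate}
\item[(a)] $|\bE_{\leq\sigma}|\leq\sigma$ and $\bE_{>\sigma}$ is $(\sigma+1)$-strategically closed, or
\item[(b)] $\bE_{\leq\sigma}$ is $\sigma^+$-c.c.\ and $\bE_{>\sigma}$ is $\sigma^+$-strategically closed.
\end{enumerate}
Then $\bE$ preserves $\ZFC$ and cofinalities. Every $\sigma$-sequence of ground model sets in the extension lies in the extension by $\bE_{\leq\sigma}$, and its range is therefore covered by a ground model set of size $\sigma$.
\end{lemma}

\begin{proof}
This is Easton's argument \cite[Chapter 15]{jech}. Closure of the upper factor enters that argument only through the following statement. Given dense open classes $D_i$ for $i<\sigma$ and $v\in\bE_{>\sigma}$, there is $v'\leq v$ such that each set $\{u:(u,v')\in D_i\}$ is predense in $\bE_{\leq\sigma}$.

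To obtain $v'$, let Odd play below $v$ against Even's strategy. At each turn Odd takes a pair $(i,u)$ and plays some $w$ such that $(u',w)\in D_i$ for some $u'\leq u$. In case (a), Odd runs through all pairs. In case (b), Odd treats each $i$ in turn, taking $u$ incompatible with the conditions $u'$ already found for that $i$, for as long as this is possible. Odd finishes by stage $\sigma$ in case (a) and before stage $\sigma^+$ in case (b). Even's next move is $v'$.
\end{proof}

Let $U\supseteq\omega_1$. A set $\mathcal E\subseteq[U]^{\aleph_0}$ is \emph{projective stationary} if $\{x\in\mathcal E:x\cap\omega_1\in A\}$ is stationary for every stationary $A\subseteq\omega_1$. Let $\bS(\mathcal E)$ consist of the continuous increasing chains of members of $\mathcal E$ of countable successor length, ordered by end-extension.

\begin{theorem}\label{mmfacts}\leavevmode
\begin{enumerate}
\item \emph{(Foreman--Magidor--Shelah \cite{fms}.)} If a supercompact cardinal is consistent, then so is $\MM$ together with $2^\nu=\nu^+$ for all $\nu\geq\omega_1$. Under $\MM$, if $\lambda\in\Reg$ then every stationary subset of $E^\lambda_\omega$ contains a closed copy.
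\item \emph{(Feng--Jech \cite{fengjech}.)} If $\mathcal E$ is projective stationary, then $\bS(\mathcal E)$ preserves stationary subsets of $\omega_1$, adds no countable sequences, and adds a continuous increasing $\omega_1$-chain in $\mathcal E$ with union $U$.
\item \emph{(Woodin \cite[proof of Theorem 2.53]{woodin}.)} Assume $\MM$. Let $\bE$ be a set forcing that preserves stationary subsets of $\omega_1$, let $\Theta$ be a sufficiently large regular cardinal, and let $a\in H_\Theta$. Then there are $M\prec H_\Theta$ of size $\aleph_1$ with $\omega_1\cup\{\bE,a\}\subseteq M$, and a filter on $\bE\cap M$ that meets every dense set belonging to $M$.
\end{enumerate}
\end{theorem}

\subsection{A simple example}

The following observation, which may well be folklore, already gives intermediate values.

\begin{proposition}\label{cohen}
Assume $\MM$, and let $\mu$ be an uncountable cardinal. After adding $\mu$ Cohen reals, $P(\kappa)=\max\{\mu,\kappa\}^+$ for all $\kappa\geq2$.
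\end{proposition}

\begin{proof}
Regard the generic object as a colouring $\mu\rightarrow2$. It is not constant on any infinite ground model set. By the countable chain condition, every closed copy contains one from the ground model. So this colouring is bad, and $P(\kappa)\geq\lambda=\max\{\mu,\kappa\}^+$.

Now let $p$ force that $\dot d:\lambda\rightarrow\kappa$. Colour each $\alpha<\lambda$ with a pair $(p',i)$ such that $p'\leq p$ forces $\dot d(\alpha)=i$. There are fewer than $\lambda$ pairs, so by Theorem \ref{mmfacts}(1) a single pair occurs throughout a closed copy.
\end{proof}

Taking $\mu=\aleph_{\omega_2}$ shows that a small forcing can produce a jump at the successor of a singular cardinal of large cofinality, at the price of a large power set. We shall see that such a price has to be paid. Cohen reals are too crude for our purposes, because they make all the values $P(\kappa)$ with $\kappa\leq\mu$ equal. We shall instead use small conditions only on a sparse set of ordinals prepared in advance.

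\section{Statement of the principle}

\begin{definition}
Let $F$ be a function from the cardinals $\kappa\geq2$ to the ordinals together with $\infty$, and let $\rho\in\Reg$. We call $\kappa$ \emph{$\rho$-exceptional for $F$} if $F(\kappa)=\mu^+$ for a singular cardinal $\mu$ of cofinality $\rho$, but there are no normal sequences of infinite cardinals $(\kappa_i)_{i<\rho}$ and $(\mu_i)_{i<\rho}$, with limits $\kappa$ and $\mu$, such that
\[F(\kappa_i)\leq\mu_i^+\quad\text{for all }i<\rho.\]
We call $F$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $F$ is non-decreasing;
\item[(A2)] each $F(\kappa)$ is either $\infty$ or a member of $\Reg$ greater than $\kappa$; and
\item[(A3)] for each $\rho\in\Reg$, the $\rho$-exceptional cardinals form a set.
\end{enumerate}
\end{definition}

Here is the main theorem. It replaces case (3) of Hilton's principle \cite[Theorem 3.1]{hilton}.

\begin{theorem}\label{principle}\leavevmode
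\begin{enumerate}
\item\label{partreduction} Suppose that $2\leq\alpha_i\leq\omega_1$ for all $i\in\kappa$, and that $\tau=|\{i\in\kappa:\alpha_i=\omega_1\}|\geq2$. Then
\[P^{top}(\alpha_i)_{i\in\kappa}=\max\{P(\tau),\kappa^+\}.\]
\item\label{partnecessary} The function $P$ satisfies \emph{(A1)} and \emph{(A2)}. If $\SCH$ holds, then every $\rho$-exceptional cardinal for $P$ is less than $2^\rho$, so $P$ is admissible.
\item\label{partsufficient} Assume $\MM$ and $2^\nu=\nu^+$ for all $\nu\geq\omega_1$, and let $F$ be admissible. Then there is a class-generic extension, with the same cofinalities and the same $\omega_1$-sequences of ordinals, in which $\SCH$ holds and
\[P(\kappa)=F(\kappa)\quad\text{for all cardinals }\kappa\geq2.\]
If $F$ has no exceptional cardinals, then the extension also satisfies $2^\nu=\nu^+$ for all $\nu\geq\omega_1$.
\end{enumerate}
\end{theorem}

Parts \ref{partreduction} and \ref{partnecessary} are proved in Sections \ref{reductionsection} and \ref{silversection}. For part \ref{partsufficient} we add bad colourings in two steps, in Sections \ref{firststep} and \ref{secondstep}. The main work is to show that no unintended bad colourings appear, which we do in Sections \ref{stationarysection} and \ref{mmsection}. The pieces are assembled in Section \ref{assembly}.

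\section{Proof of the principle}

\subsection{Sequences including countable ordinals}\label{reductionsection}

\begin{proposition}\label{reduction}
Part \ref{partreduction} of Theorem \ref{principle} holds.
\end{proposition}

\begin{proof}
Let $I=\{i:\alpha_i=\omega_1\}$ and $\lambda=\max\{P(\tau),\kappa^+\}$. An ordinal below $\lambda$ has either a bad colouring with colours from $I$ or an injective colouring. This gives the lower bound.

Suppose that $\lambda<\infty$, so that $\lambda\in\Reg$, and let $c:\lambda\rightarrow\kappa$. If a colour outside $I$ occurs on a stationary subset of $E^\lambda_\omega$, then Theorem \ref{hiltonfacts}(3) applies. Otherwise, since $\kappa<\lambda$, there is a normal $\phi:\lambda\rightarrow\lambda$ such that $c(\phi(\xi))\in I$ for all $\xi\in E^\lambda_\omega$. Extend $c\circ\phi$ from $E^\lambda_\omega$ to a colouring $\lambda\rightarrow I$. This is constant on some closed copy $X$. The limit points of $X$ that belong to $X$ form a closed copy inside $E^\lambda_\omega$, and $c$ is constant on its image under $\phi$.
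\end{proof}

\subsection{Successors of singular cardinals}\label{silversection}

The idea is to pull bad colourings of the cardinals below $\mu$ back to $\mu^+$, and then to count them by the pressing-down argument familiar from Silver's theorem.

\begin{theorem}\label{silver}
Suppose that $P(\kappa)=\mu^+$, where $\mu$ is singular of cofinality $\rho\geq\omega_2$. Suppose also that $\kappa$ is infinite and $\tau^\rho\leq\kappa$ for all cardinals $\tau<\kappa$. Then $\kappa$ is singular of cofinality $\rho$, and is not $\rho$-exceptional for $P$.
\end{theorem}

\begin{proof}
Fix $(\mu_i)_{i<\rho}$ and $(z_\alpha)_{\alpha<\mu^+}$ as in Lemma \ref{scale}. Choose bad colourings $c_i:\mu_i^+\rightarrow\kappa$, and define $y_\alpha:\rho\rightarrow\kappa$ by $y_\alpha(i)=c_i(z_\alpha(i))$. Let $\Gamma$ be the set of functions whose domain is an unbounded subset of $\rho$ and whose range is a bounded subset of $\kappa$. By hypothesis, $|\Gamma|\leq\kappa$.

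We claim that, however the $c_i$ are chosen, some $y_\alpha$ has no restriction in $\Gamma$. If not, colour each $\alpha<\mu^+$ with such a restriction. Since $P(\kappa)=\mu^+$, a single $y\in\Gamma$ is the colour of every point of some closed copy $X$. The statement that $\alpha\mapsto z_\alpha(i)$ is strictly increasing and continuous on $X$ is a conjunction of $\aleph_1$ requirements, each of which holds for all large $i$. As $\rho\geq\omega_2$, they all hold for some $i\in\dom y$. Then $c_i$ is constant on the closed copy $\{z_\alpha(i):\alpha\in X\}$. This contradiction proves the claim.

If $\cf(\kappa)\neq\rho$, then every function $\rho\rightarrow\kappa$ has a restriction in $\Gamma$. So $\cf(\kappa)=\rho$, and $\kappa$ is singular because $\kappa\geq2^\rho$. Let $(\kappa_i)_{i<\rho}$ be a normal sequence of infinite cardinals with limit $\kappa$, and let $T=\{i:P(\kappa_i)>\mu_i^+\}$. For $i\in T$ we may choose $c_i$ with values in $\kappa_i$. If $T$ were stationary, Fodor's lemma would then give every $y_\alpha$ a restriction in $\Gamma$. So some club avoids $T$, and we restrict both sequences to it.
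\end{proof}

\subsection{Colours, pointers and blanks}\label{firststep}

Until the end of Section \ref{mmsection}, $V$ and $F$ are as in part \ref{partsufficient} of Theorem \ref{principle}. In particular $\sigma^{<\sigma}=\sigma$ for all $\sigma\in\Reg$. For $\nu\in\Reg$, let $\chi(\nu)$ be the least cardinal $\kappa\geq2$ with $F(\kappa)>\nu$. Then $\chi$ is non-decreasing, $2\leq\chi(\nu)\leq\nu$, and
\begin{equation}\label{duality}
\kappa<\chi(\nu)\quad\text{if and only if}\quad F(\kappa)\leq\nu.
\end{equation}
We shall add a bad $\chi(\nu)$-colouring of every $\nu\in\Reg$. Let $J$ be the class of cardinals $\mu$ such that $\mu^+=F(\kappa)$ for some exceptional $\kappa$, and let $\Reg^*$ be the class of members of $\Reg$ that lie below some member of $J$.

The natural forcing adds a bad colouring by initial segments, as in \cite{jakob}. That forcing needs bad colourings of the smaller ordinals to be present already. In order to use a product, we allow a condition to refer to the colourings of smaller cardinals before they exist. The references play the part of the order types of a square sequence in the construction of bad colourings in $L$ (compare \cite{prikrysolovay}).

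\begin{definition}
The \emph{symbols} at $\nu\in\Reg$ are the \emph{colours} $j<\chi(\nu)$, the \emph{pointers} $(\sigma,\xi)$ with $\sigma<\nu$ regular and uncountable and $\xi<\sigma$, and, if $\nu\in\Reg^*$, the \emph{blank} $*$.

Let $\bP_\nu$ consist of the sequences $s$ of symbols at $\nu$, of length less than $\nu$, such that one of the following holds for each $\delta\leq\dom s$ of uncountable cofinality.
\begin{enumerate}
\item[(P1)] There are $\sigma$, a club $C\subseteq\delta$ and a strictly increasing continuous $\phi:C\rightarrow\sigma$ such that $s(\alpha)=(\sigma,\phi(\alpha))$ for all $\alpha\in C$.
\item[(P2)] $\cf(\delta)=\omega_1$, and two different colours each occur on a stationary subset of $\delta$.
\item[(P3)] $\cf(\delta)=\omega_1$, and $s$ is blank on a club subset of $\delta$.
\end{enumerate}
The order is end-extension.
\end{definition}

A \emph{bound} is a function $h$ on $\Reg$, always taken from $V$, such that $h(\nu)<\nu$ for all $\nu$, the support $\supp h=\{\nu:h(\nu)>0\}$ is a set, and $|\supp h\cap\sigma|<\sigma$ for all $\sigma\in\Reg$. We identify a bound with its restriction to its support. Taking pointwise suprema shows the following, for regular uncountable $\sigma$.
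\begin{equation}\label{directed}
\text{Any $\sigma$ bounds are dominated at all $\nu>\sigma$ by a single bound.}
\end{equation}
This remains true in any extension with the covering property of Lemma \ref{easton}.

Let $\bP$ be the Easton product of the $\bP_\nu$. Its conditions are the $p\in\prod_\nu\bP_\nu$ for which $\ell_p(\nu)=\dom p(\nu)$ defines a bound. We obtain $\bP_{\leq\sigma}$ and $\bP_{>\sigma}$ by restricting to the coordinates $\nu\leq\sigma$ and $\nu>\sigma$.

\begin{lemma}\label{firstlemma}
The forcing $\bP$ is countably closed and satisfies case \emph{(a)} of Lemma \ref{easton} for every $\sigma$. For each bound $h$, the conditions $p$ with $\ell_p\geq h$ are dense.
\end{lemma}

\begin{proof}
Coordinatewise unions of countable chains are conditions, and $|\bP_{\leq\sigma}|\leq\sigma^{<\sigma}=\sigma$ for $\sigma\in\Reg$.

In the game of length $\sigma+1$ on $\bP_{>\sigma}$, Even repeats the previous move at successor stages. At a limit stage $\xi$, Even takes the coordinatewise union and, if $\xi<\sigma$, appends $(\sigma,\xi)$ to every non-empty coordinate. The lengths form a bound by (\ref{directed}). We need only check the top of a non-empty coordinate at a stage $\xi$ of uncountable cofinality. For limit $\eta\leq\xi$, let $\gamma_\eta$ be the length of the union in that coordinate at stage $\eta$. The non-zero $\gamma_\eta$ with $\eta<\xi$ form a club in $\gamma_\xi$, and the symbol at $\gamma_\eta$ is $(\sigma,\eta)$. So (P1) holds.

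Finally, we show by induction on $\gamma<\nu$ that sequences of length at least $\gamma$ are dense in $\bP_\nu$. At successors, append a colour. At limits, use the strategy above with $\sigma=\max\{\omega_1,\cf(\gamma)\}$, while Odd lengthens the sequence cofinally in $\gamma$. Apply this at each coordinate in $\supp h$.
\end{proof}

Let $G$ be $\bP$-generic. It gives a sequence of symbols $f_\nu$ of length $\nu$ for each $\nu\in\Reg$. Counting names shows that $V[G]$ still satisfies $2^\nu=\nu^+$ for all $\nu\geq\omega_1$. Let
\[Z_\nu=\{\alpha<\nu:f_\nu(\alpha)=*\}.\]
Only (P1) is available at cofinalities above $\omega_1$, so we have the following sparseness property.
\begin{equation}\label{sparse}
\text{If $\beta<\nu$ and $\cf(\beta)\geq\omega_2$, then some club in $\beta$ avoids $Z_\nu$.}
\end{equation}

\subsection{Filling in the blanks}\label{secondstep}

We now colour the blanks using small conditions. For $\nu\in\Reg^*$, let $r(\nu)$ be the least $\sigma\in\Reg$ such that either $\sigma\geq\chi(\nu)$, or $\sigma=\cf(\mu)$ for some $\mu\in J$ above $\nu$. Put $g(\nu)=\min\{\chi(\nu),r(\nu)\}$. These functions have three properties.
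\begin{enumerate}
\item[(R1)] $r(\nu)\leq\nu$, and $r(\nu)\leq\cf(\mu)$ for all $\mu\in J$ above $\nu$.
\item[(R2)] If $\sigma\in\Reg$ and $\sigma<r(\nu)$, then $\sigma^+\leq g(\nu)$.
\item[(R3)] For each $\sigma$, the class $\{\nu\in\Reg^*:r(\nu)\leq\sigma\}$ is a set.
\end{enumerate}
The first two are immediate, and so is the third when $J$ is a set. If $J$ is a proper class, then $F$ never takes the value $\infty$. In that case $r(\nu)>\sigma$ as soon as $\nu$ exceeds both $F(\sigma)$ and all members of $J$ of cofinality at most $\sigma$. The latter form a set by (A3).

Work in $V[G]$. Call a set $x$ of pairs $(\nu,\alpha)$, with $\nu\in\Reg^*$ and $\alpha<\nu$, \emph{small} if
\begin{itemize}
\item for each $\sigma\in\Reg$, fewer than $\sigma$ pairs $(\nu,\alpha)\in x$ have $r(\nu)\leq\sigma$; and
\item there is a bound $h$ such that $\alpha<h(\nu)$ for all $(\nu,\alpha)\in x$.
\end{itemize}
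The coordinatewise closure of a small set is small. By (\ref{directed}) and (R1), so is a union of $\sigma$ small sets that involve only coordinates with $r(\nu)>\sigma$. In particular, a union of $\aleph_1$ small sets is small.

\begin{definition}
Let $\bQ$ consist of the functions $q$ with small domain such that, for each $\nu$, the function $q_\nu(\alpha)=q(\nu,\alpha)$ has closed domain, takes values in $g(\nu)$, and is bad on $Z_\nu\cap\dom q_\nu$. The order is extension. We obtain $\bQ_{\leq\sigma}$ and $\bQ_{>\sigma}$ by restricting to the coordinates with $r(\nu)\leq\sigma$ and $r(\nu)>\sigma$.
\end{definition}

\begin{lemma}\label{secondlemma}
The forcing $\bQ$ is countably closed and satisfies the hypotheses of Lemma \ref{easton}. For each small set $x$, the conditions $q$ with $x\subseteq\dom q$ are dense.
\end{lemma}

\begin{proof}
For density, let $q$ be given. We may assume that $x\supseteq\dom q$ and that each section $x_\nu$ is closed. Since $|x_\nu|<r(\nu)$, either $|x_\nu|\leq\aleph_1$, or $|x_\nu|\leq g(\nu)$ by (R2). In both cases $x_\nu$ has a bad $g(\nu)$-colouring. Use it on $x_\nu\setminus\dom q_\nu$, and apply Lemma \ref{glue}.

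Let $\sigma\in\Reg$. By (R3), $\bQ_{\leq\sigma}$ is a set. Its conditions have size less than $\sigma$ and take values in $\sigma$. By Lemma \ref{glue}, two conditions that agree on their common domain are compatible. Since $\sigma^{<\sigma}=\sigma$, the $\Delta$-system lemma shows that $\bQ_{\leq\sigma}$ is $\sigma^+$-c.c.

We next give Even's strategy on $\bQ_{>\sigma}$. If $\sigma=\omega_1$, the game has length $\omega_1+1$, and we let $s$ be $c_{\omega_1}$ extended by $s(\omega_1)=0$. If $\sigma\geq\omega_2$, the game has length $\sigma^+$, and we let $s$ be the identity on $\sigma^+$. In both cases $s$ is bad, and by (R2) its values are available at every relevant coordinate. At a limit stage $\xi$, Even takes the union of the earlier moves $q^\eta$, closes each section of its domain, and gives the new points colour $s(\xi)$.

Suppose that the result is constant at coordinate $\nu$ on a closed copy $X\subseteq Z_\nu$, and let $\delta=\sup X$. Then $\delta$ is a limit point of $\bigcup_{\eta<\xi}\dom q^\eta_\nu$. It is not a limit point of any one $\dom q^\eta_\nu$, since that set would meet $X$ in a closed copy. Therefore the ordinals
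\[\delta_\eta=\sup\Bigl(\delta\cap\bigcup_{\zeta<\eta}\dom q^\zeta_\nu\Bigr)\qquad(\eta<\xi)\]
are less than $\delta$, and form a continuous non-decreasing sequence with limit $\delta$. It follows that $\cf(\xi)=\omega_1$. For club many limit $\eta<\xi$, we have $\delta_\eta\in X$ and $\delta_\zeta<\delta_\eta$ for all $\zeta<\eta$. Such a $\delta_\eta$ was a new point at stage $\eta$, so its colour is $s(\eta)$. Thus $s$ is constant on a club in $\xi$, a contradiction.

The deduction that $\cf(\xi)=\omega_1$ did not use the strategy, so it also proves countable closure.
\end{proof}

Let $K$ be $\bQ$-generic over $V[G]$. It gives a function $b_\nu:\nu\rightarrow g(\nu)$ for each $\nu\in\Reg^*$. By Lemma \ref{easton}, $V[G][K]$ is a model of $\ZFC$ with the same cofinalities and the same $\omega_1$-sequences of ordinals as $V$.

\begin{proposition}\label{negative}
In $V[G][K]$, every $\nu\in\Reg$ has a bad $\chi(\nu)$-colouring.
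\end{proposition}

\begin{proof}
Starting from $c_{\omega_1}$, define $c_\nu:\nu\rightarrow\chi(\nu)$ recursively by
\[
c_\nu(\alpha)=
\begin{cases}
j,&\text{if $f_\nu(\alpha)$ is the colour $j$}\\
c_\sigma(\xi),&\text{if $f_\nu(\alpha)$ is the pointer $(\sigma,\xi)$}\\
b_\nu(\alpha),&\text{if $f_\nu(\alpha)$ is blank}.
\end{cases}
\]
Let $\nu$ be least such that $c_\nu$ is constant on some closed copy $X$. Then $X\in V$, and one of (P1)--(P3) holds at $\sup X<\nu$. Under (P1), $c_\sigma$ is constant on the closed copy $\phi[X\cap C]$. Under (P2), $X$ contains points of two colours. Under (P3), $b_\nu$ is constant on the closed copy obtained by intersecting $X$ with the blank club, and by Lemma \ref{secondlemma} this copy lies in $\dom q_\nu$ for some $q\in K$. Each alternative is impossible.
\end{proof}

\subsection{A projective stationary set}\label{stationarysection}

We turn to the positive relations. Fix $\kappa$ with $\lambda=F(\kappa)<\infty$. Our aim is the following.

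\begin{proposition}\label{positive}
In $V[G][K]$, there is no bad $\kappa$-colouring of $\lambda$.
\end{proposition}

By Lemma \ref{easton}, any $d:\lambda\rightarrow\kappa$ lies in $V[G][K_{\leq\lambda}]$. Choose a regular $\theta>\lambda$, above every $\nu$ with $r(\nu)\leq\lambda$, such that $V[G_{\leq\theta}]$ contains $\bQ_{\leq\lambda}$ and a name for $d$. The definition of $\bQ_{\leq\lambda}$ gives the same set in $V[G_{\leq\theta}]$ as in $V[G]$. It therefore suffices to show that the countably closed set forcing
\[\bT=\bP_{\leq\theta}*\dot\bQ_{\leq\lambda}\]
forces that $\lambda$ has no bad $\kappa$-colouring.

Let $B$ be the set of bounds with support in $\theta+1$, and let $U=B\cup\lambda$, taken as a disjoint union. For a countable set $x$, let $h_x\in B$ be the pointwise supremum of $x\cap B$. A \emph{pattern} is a function $y\in V$ that assigns a symbol at $\nu$ to each $\nu\in\Reg\cap(\theta+1)$. We say that $x$ \emph{follows} $y$ if
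\[f_\nu(h_x(\nu))=y(\nu)\quad\text{for all }\nu\in\supp h_x.\]

\begin{lemma}\label{follow}
Let $y$ be a pattern and let $A\subseteq\omega_1$ be stationary. Then $\bT$ forces that stationarily many $x\in[U]^{\aleph_0}$ follow $y$ and satisfy $x\cap\omega_1\in A$.
\end{lemma}

\begin{proof}
Let a condition and a name $\dot\Phi$ for a function $[U]^{<\omega}\rightarrow U$ be given. Take a countable elementary submodel $N$ of a large $H_\Theta$ that contains these objects, with $N\cap\omega_1\in A$. Below the given condition, choose a descending sequence $(p_n,\dot q_n)$ in $N$ that meets every dense set in $N$. By Lemma \ref{firstlemma}, the coordinatewise union of the $p_n$ has length $h_N(\nu)$ at each $\nu$. Append $y(\nu)$ to each non-empty coordinate to obtain $p$, and let $\dot q$ name a lower bound for the $\dot q_n$. Then $(p,\dot q)$ forces that $N\cap U$ follows $y$ and is closed under $\dot\Phi$.
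\end{proof}

We say that we are in the \emph{singular case} if $\lambda=\mu^+$ for a singular cardinal $\mu$ of cofinality $\rho\geq\omega_2$. For $j<\kappa^+$ we define a pattern $y_j$. Put $y_j(\lambda)=j$, which is a colour at $\lambda$ by (\ref{duality}). In the singular case we also specify values below $\mu$.
\begin{itemize}
\item If $\mu\in J$, put $y_j(\nu)=*$ for all $\nu<\mu$.
\item If $\mu\notin J$, then $\kappa$ is not exceptional. Take sequences $(\kappa_i)$ and $(\mu_i)$ witnessing this, with $\mu_0\geq\rho$. By Lemma \ref{scale} there is a $<^*$-increasing sequence $(z_j)_{j<\kappa^+}$ in $\prod_{i<\rho}\kappa_i^+$. Put $y_j(\nu)=z_j(i)$ when $\mu_i<\nu\leq\mu_{i+1}$. This is a colour at $\nu$, because $F(\kappa_i)\leq\mu_i^+\leq\nu$. Every regular cardinal between $\mu_0$ and $\mu$ lies in such an interval, so distinct $y_j$ differ at all large $\nu<\mu$.
\end{itemize}
All remaining values are $0$. In the singular case we also fix, in $V$, an enumeration $(k_\beta)_{\beta<\lambda}$ of the bounds with support in $\mu$, using $2^\mu=\lambda$.

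For the rest of this section we work in a $\bT$-generic extension and fix $d:\lambda\rightarrow\kappa$. Let $\Theta$ be large and regular, and equip $H_\Theta$ with a well-ordering, which provides Skolem hulls. A \emph{suitable model} is a countable elementary submodel of this structure containing $B$, $\lambda$ and, in the singular case, $(k_\beta)_{\beta<\lambda}$. If $N$ is suitable, then $h_N(\lambda)=\sup(N\cap\lambda)$. By Lemma \ref{follow}, there are suitable models $N$ that follow any given pattern, include any given countable subset of $H_\Theta$, and have $N\cap\omega_1$ in any given stationary set.

The next lemma explains why the singular case needs special patterns: the value $h_N(\lambda)$ determines $h_N$ on a final segment of $\mu$.

\begin{lemma}\label{tail}
In the singular case, if $N$ and $N'$ are suitable and $h_N(\lambda)=h_{N'}(\lambda)$, then $h_N=^*h_{N'}$ below $\mu$.
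\end{lemma}

\begin{proof}
We first show that for each $\gamma<\lambda$, some $h\in B$ satisfies $k_\beta\leq^*h$ below $\mu$ for all $\beta<\gamma$. In $V$, list these $k_\beta$ as $(k'_\zeta)_{\zeta<\mu}$, and fix a normal sequence of cardinals $(\mu_i)_{i<\rho}$ with limit $\mu$ and $\mu_0\geq\rho$. Put $h(\nu)=\sup_{\zeta<\mu_i}k'_\zeta(\nu)$ when $\mu_i<\nu\leq\mu_{i+1}$, and $h(\nu)=0$ elsewhere. This is a bound: for regular $\sigma\in(\mu_i,\mu_{i+1}]$, the set $\supp h\cap\sigma$ is covered by $\mu_i+1$ together with $\mu_i$ sets of size less than $\sigma$.

Now let $h'\in N'\cap B$. Its restriction to $\mu$ is $k_\beta$ for some $\beta\in N'$. Choose $\gamma\in N\cap\lambda$ above $\beta$. By elementarity there is $h\in N$ as above, so $h'\leq^*h_N$ below $\mu$. Since $N'$ is countable and $\rho$ is uncountable, $h_{N'}\leq^*h_N$ below $\mu$. The reverse inequality follows by symmetry.
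\end{proof}

For $j<\kappa^+$, let
\[S_j=\{h_N(\lambda):\text{$N$ is suitable and follows $y_j$}\}.\]
This is a stationary subset of $E^\lambda_\omega$. Since $\kappa<\lambda$, the colouring $d$ is constant on a stationary subset of each $S_j$. There are more indices $j$ than colours. Hence there are $m<\kappa$ and distinct $j_0,j_1<\kappa^+$ such that
\[R_e=S_{j_e}\cap d^{-1}(\{m\})\]
is stationary for both $e=0$ and $e=1$.

Let $\mathcal E$ be the set of $x\in[U]^{\aleph_0}$ such that $x\cap\omega_1$ is an ordinal and the following hold with $e=c_{\omega_1}(x\cap\omega_1)$.
\begin{enumerate}
\item[(E1)] $d(h_x(\lambda))=m$ and $f_\lambda(h_x(\lambda))=j_e$.
\item[(E2)] $f_\nu(h_x(\nu))=e$ for every $\nu\in\supp h_x$ such that either $\nu>\lambda$, or $\nu\leq\sigma$ for some regular $\sigma\in x\cap\lambda$.
\item[(E3)] In the singular case, $f_\nu(h_x(\nu))=y_{j_e}(\nu)$ for all $\nu\in\supp h_x\cap\mu$ outside a bounded subset of $\mu$.
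\end{enumerate}

The following lemma is a form of mutual stationarity in the sense of Foreman and Magidor \cite{foremanmagidor}. We fix the values of $h_N$ above $\lambda$, then at $\lambda$, and then below $\lambda$.

\begin{lemma}\label{projective}
The set $\mathcal E$ is projective stationary.
\end{lemma}

\begin{proof}
Let $A\subseteq\omega_1$ be stationary and let $\mathcal C\subseteq[U]^{\aleph_0}$ be club. Shrinking $A$, we may assume that $c_{\omega_1}$ has constant value $e$ on $A$.

Choose a suitable $N_0$ that contains $\mathcal C$ and follows the constant pattern $e$. Since $R_e$ is stationary, there is $\alpha\in R_e$ such that $N^*=\Hull(N_0\cup\alpha)$ satisfies $N^*\cap\lambda=\alpha$. Choose a suitable $N_1$ that includes $N_0$ and a countable cofinal subset of $\alpha$, follows the constant pattern $e$, and has $N_1\cap\omega_1\in A$. Put
\[N=N_1\cap N^*.\]
Then $N$ is suitable and includes $N_0$, so $N\cap U\in\mathcal C$. Also $N\cap\omega_1=N_1\cap\omega_1\in A$, because $\omega_1\subseteq N^*$. We check that $N\cap U\in\mathcal E$.

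By construction $h_N(\lambda)=\alpha$. As $\alpha\in R_e$, we have $d(\alpha)=m$, and $\alpha=h_{N'}(\lambda)$ for some suitable $N'$ that follows $y_{j_e}$. This gives (E1) and, by Lemma \ref{tail}, also (E3).

Every $h\in N\cap B$ has the form $\Phi(\zeta)$ for some $\zeta<\lambda$ and some $\Phi:\lambda\rightarrow B$ in $N_0$. By (\ref{directed}) and elementarity, a member of $N_0\cap B$ dominates all values of $\Phi$ above $\lambda$. Hence $h_N$ agrees with $h_{N_0}$ above $\lambda$, which gives (E2) there.

Finally, let $\sigma\in N\cap\Reg\cap\lambda$. The set $B_\sigma$ of bounds with support in $\sigma+1$ belongs to $N^*$ and has size at most $\sigma$. Since $\sigma<\alpha$, we have $B_\sigma\subseteq N^*$, and so $N\cap B_\sigma=N_1\cap B_\sigma$. Both $N$ and $N_1$ are closed under restricting bounds to $\sigma+1$. Hence $h_N$ agrees with $h_{N_1}$ up to and including $\sigma$, which gives the rest of (E2).
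\end{proof}

\subsection{Applying Martin's Maximum}\label{mmsection}

We return to $V$. Suppose for a contradiction that some $t\in\bT$ forces $\dot d:\lambda\rightarrow\kappa$ to be bad. Extending $t$, we may assume that it decides $m$, $j_0$ and $j_1$. By Lemma \ref{projective} and Theorem \ref{mmfacts}(2), the forcing $\bT*\bS(\dot{\mathcal E})$ below $t$ preserves stationary subsets of $\omega_1$ and adds no countable sequences. Apply Theorem \ref{mmfacts}(3) to obtain a model $M$, containing all the objects fixed so far, and a filter $\mathcal G$. We write the members of $\mathcal G$ as $(p,\dot q,\dot s)$. We shall find a condition in $\bT$ below all of the pairs $(p,\dot q)$.

The filter $\mathcal G$ decides every term of the generic chain. This yields a continuous increasing chain $(x_\xi)_{\xi<\omega_1}$ of countable members of $M$, with union $M\cap U$. For each $\xi$, some $(p,\dot q)$ from $\mathcal G$ forces that $x_\xi\in\dot{\mathcal E}$.

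Put $h_\xi=h_{x_\xi}$, and let $\bar h\in B$ be the pointwise supremum of $M\cap B$. If $\nu\in\supp\bar h$, then $(h_\xi(\nu))_{\xi<\omega_1}$ is continuous and non-decreasing with limit $\bar h(\nu)$. The limit is not attained, since adding $1$ to $h_\xi$ on its support gives another member of $M\cap B$. So for some club of indices $\xi$, we have $x_\xi\cap\omega_1=\xi$ and the ordinals $h_\xi(\nu)$ enumerate a club in $\bar h(\nu)$ in increasing order.

Let $\bar p$ be the coordinatewise union of the conditions $p$ occurring in $\mathcal G$. By Lemma \ref{firstlemma}, $\bar p(\nu)$ has length $\bar h(\nu)$.

\begin{lemma}\label{firstbound}
For each $\nu\in\supp\bar h$, one of the following holds.
\begin{enumerate}
\item[(i)] The sequence $\bar p(\nu)$ satisfies \emph{(P2)} at $\bar h(\nu)$.
\item[(ii)] The sequence $\bar p(\nu)$ satisfies \emph{(P3)} at $\bar h(\nu)$, and $\sup(M\cap\mu)\leq\nu<\mu$, where $\lambda=\mu^+$ and $\mu\in J$.
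\end{enumerate}
In particular, $\bar p\in\bP_{\leq\theta}$.
\end{lemma}

\begin{proof}
Given $\xi$, choose $(p,\dot q)$ from $\mathcal G$ that forces $x_\xi\in\dot{\mathcal E}$ and has $\ell_p>h_\xi$ on $\supp h_\xi$. This shows that the values $\bar p(\nu)(h_\xi(\nu))$, for $\nu\in\supp h_\xi$, are as prescribed by (E1)--(E3). Moreover the bounded set in (E3) can be defined from $p$, $h_\xi$ and the patterns, so it is bounded by a member of $M\cap\mu$.

Recall that both colour classes of $c_{\omega_1}$ are stationary. So (i) follows from (E1) if $\nu=\lambda$. It follows from (E2) if $\nu>\lambda$, or if $\nu\leq\sigma$ for some regular $\sigma\in M\cap\lambda$.

Suppose then that $\nu<\lambda$ lies above every regular cardinal in $M\cap\lambda$. Clearly $\lambda$ is not the successor of a regular cardinal. Nor is $\lambda$ a limit cardinal, for then each $h\in M\cap B$ would have $\supp h\cap\lambda$ bounded by a regular cardinal in $M\cap\lambda$. So $\lambda=\mu^+$ with $\mu$ singular, and $\sup(M\cap\mu)\leq\nu<\mu$. Since $\omega_1\subseteq M$, this implies that $\cf(\mu)\geq\omega_2$. We are thus in the singular case, and (E3) gives
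\[\bar p(\nu)(h_\xi(\nu))=y_{j_e}(\nu),\quad\text{where }e=c_{\omega_1}(\xi),\]
for club many $\xi$. If $\mu\in J$, this is (ii). If $\mu\notin J$, then by elementarity $y_{j_0}$ and $y_{j_1}$ differ everywhere between some member of $M\cap\mu$ and $\mu$. Hence they give different colours at $\nu$, and (i) holds.
\end{proof}

Now let $G'$ be any $\bP_{\leq\theta}$-generic filter containing $\bar p$, and work in $V[G']$. Then $G'\cap M$ meets every dense set in $M$, so $M[G']$ is an elementary submodel of $H_\Theta^{V[G']}$ with $M[G']\cap V=M$. The set
\[\mathcal K=\{\dot q^{G'}:(p,\dot q,\dot s)\in\mathcal G\}\]
is a directed subset of $\bQ_{\leq\lambda}\cap M[G']$ that meets every dense set in $M[G']$.

\begin{lemma}\label{secondbound}
The set $\mathcal K$ has a lower bound in $\bQ_{\leq\lambda}$.
\end{lemma}

\begin{proof}
Take the union of $\mathcal K$, close each section of its domain, and give the new points colour $0$. The resulting function $\bar q$ has small domain, as $|\mathcal K|\leq\aleph_1$. Suppose that $\bar q_\nu$ is constant on a closed copy $X\subseteq Z_\nu$. Put $\delta=\sup X$ and $w=\bigcup_{q\in\mathcal K}\dom q_\nu$. As in Lemma \ref{secondlemma}, $\delta$ is a limit point of $w$, but not of $\dom q_\nu$ for any $q\in\mathcal K$. Note that $\nu$ need not belong to $M$, so the dense sets we use must deal with all coordinates at once. There are two cases.

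Suppose first that $w\subseteq\delta$. By elementarity, the smallness of each $q\in\mathcal K$ is witnessed by a member of $M\cap B$, so $\delta\leq\bar h(\nu)$. Conversely, for $q\in\mathcal K$ and $h\in M\cap B$, the set $\{(\nu',h(\nu')):q_{\nu'}\neq\emptyset\}$ is small and lies in $M[G']$. By Lemma \ref{secondlemma}, it is contained in the domain of a member of $\mathcal K$. Hence $\delta=\bar h(\nu)$.

Since $X\subseteq Z_\nu$ is club in $\delta$, alternative (i) of Lemma \ref{firstbound} fails. So $\sup(M\cap\mu)\leq\nu<\mu$ for some $\mu\in J\cap M$. But by (R1) and smallness, each $q\in\mathcal K$ uses fewer than $\cf(\mu)$ coordinates below $\mu$. By elementarity these are bounded by a member of $M\cap\mu$. This makes $w$ empty, a contradiction.

Suppose instead that $\beta=\min(w\setminus\delta)$ exists. In $M[G']$, choose sets $C_{\nu',\gamma}\subseteq\gamma$ for all coordinates $\nu'$ of $\bQ_{\leq\lambda}$ and all $0<\gamma<\nu'$, as follows. If $\cf(\gamma)\leq\omega_1$, then $C_{\nu',\gamma}$ is cofinal in $\gamma$ and has size at most $\aleph_1$. Otherwise it is a club in $\gamma$ that avoids $Z_{\nu'}$, as given by (\ref{sparse}). Say that $q'\leq q$ \emph{fills} $q$ if, for all $(\nu',\gamma)\in\dom q$ with $\gamma>0$:
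\begin{itemize}
\item if $\cf(\gamma)\leq\omega_1$, then $C_{\nu',\gamma}\subseteq\dom q'_{\nu'}$; and
\item if $\cf(\gamma)\geq\omega_2$ and $\gamma\cap\dom q_{\nu'}$ is bounded in $\gamma$, then $\dom q'_{\nu'}$ contains a member of $C_{\nu',\gamma}$ above $\sup(\gamma\cap\dom q_{\nu'})$.
\end{itemize}
This asks only for a small set to be added to the domain. So by Lemma \ref{secondlemma}, every member of $\mathcal K$ is filled by another.

If $\cf(\beta)\leq\omega_1$, then $C_{\nu,\beta}\subseteq\dom q'_\nu$ for some $q'\in\mathcal K$. Since $w\cap\beta\subseteq\delta$, it follows that $\beta=\delta$ and that $\delta$ is a limit point of $\dom q'_\nu$, which is false. So $\cf(\beta)\geq\omega_2$, and hence $\beta>\delta$. Given $\varepsilon<\delta$, choose $q\in\mathcal K$ such that $\dom q_\nu$ contains both $\beta$ and a point of $(\varepsilon,\delta)$. Filling $q$ puts a member of $C_{\nu,\beta}$ above $\varepsilon$ into $w$, and this member must lie below $\delta$. Therefore $C_{\nu,\beta}\cap\delta$ is a club in $\delta$ that avoids $Z_\nu$. It must meet $X$, which is again a contradiction.
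\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
By Lemmas \ref{firstbound} and \ref{secondbound}, some condition in $\bT$ lies below $t$ and below every $(p,\dot q)$ from $\mathcal G$. It forces that $x_\xi\in\dot{\mathcal E}$ for all $\xi<\omega_1$. By (E1), it forces that $\dot d$ has constant value $m$ on $\{h_\xi(\lambda):\xi<\omega_1\}$. This set is a closed copy, contrary to the choice of $t$.
\end{proof}

\subsection{Proof of the principle}\label{assembly}

\begin{proof}[Proof of Theorem \ref{principle}]\leavevmode
\begin{enumerate}
\item This is Proposition \ref{reduction}.
\item The first statement is Proposition \ref{regular}. Under $\SCH$ we have $\tau^\rho\leq\max\{2^\rho,\tau^+\}$ for every cardinal $\tau$ \cite[Theorem 5.22]{jech}. So Theorem \ref{silver} applies to every $\kappa\geq2^\rho$.
\item Work in $V[G][K]$. By Proposition \ref{positive}, $P(\kappa)\leq F(\kappa)$ for all $\kappa$. Suppose that $\nu=P(\kappa)<F(\kappa)$. Then $\nu\in\Reg$ by Proposition \ref{regular}, and $\chi(\nu)\leq\kappa$ by (\ref{duality}). This contradicts Proposition \ref{negative}. Hence $P=F$.

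To verify $\SCH$, let $\mu$ be singular of cofinality $\sigma$. If $\sigma=\omega$, then $\mu^\sigma=\mu^+$, because no countable sequences were added. Otherwise the covering property of Lemma \ref{easton}, applied to both steps, gives $\mu^\sigma\leq(\mu^\sigma)^V\cdot2^\sigma=\mu^+\cdot2^\sigma$.

If $F$ has no exceptional cardinals, then $\bQ$ is trivial and the extension is $V[G]$, where $2^\nu=\nu^+$ for all $\nu\geq\omega_1$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorems \ref{setversion} and \ref{silverspecial}]
For Theorem \ref{setversion}, extend $F$ to all cardinals $\kappa\geq2$ by using its value at the least member of its domain that is at least $\kappa$, or $\infty$ if there is none. The extended function satisfies (A1) and (A2). It also satisfies (A3), because it equals $\infty$ outside a set. Now apply part \ref{partsufficient} of Theorem \ref{principle}.

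Theorem \ref{silverspecial} is the case $\kappa=\mu$ of Theorem \ref{silver}, since two normal sequences of length $\cf(\mu)$ with limit $\mu$ agree on a club.
\end{proof}

The two class functions mentioned in the introduction are covered as well. The function equal to $\kappa^{+\omega_1+1}$ for infinite $\kappa$, and to $\omega_2$ for finite $\kappa$, has no exceptional cardinals and so is admissible. On the other hand, Theorem \ref{silver} with $\kappa=2^{\aleph_2}$ shows in $\ZFC$ that $P(\kappa)\neq\kappa^{+\omega_2+1}$ for this $\kappa$.

\end{document}
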